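\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{{\cal D}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cZ}{{\cal Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\argmin}{argmin}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Regularization and curvature: recovery in nonlinear models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which nonlinear models in $\R^d$ can be recovered by regularization with a norm, and find a sharp threshold of smoothness. If a model has bounded curvature, there is a norm whose sample complexity and error rate match those of non-convex procedures up to a logarithmic factor. If its tangent spaces are only H\"older continuous, with any exponent below one, this fails completely: there is a curve for which every convex penalty needs $d/8$ measurements. With one derivative beyond curvature, the norm can be chosen to satisfy the sparsity equation of Lecu\'e and Mendelson, and recovery becomes uniform. Bounded curvature alone does not suffice for that equation.

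The method also applies to singular models. It yields one norm that recovers sparse low-rank matrices, tensors of low Tucker rank and well-conditioned tensors of low CP rank from a nearly optimal number of measurements.
\end{abstract}

\section{Introduction}
Let $X$ be a random vector in $\R^d$, let $Y$ be a real random variable and let $t^*$ minimize $t\mapsto\E(Y-\inr{X,t})^2$. Given independent copies $(X_i,Y_i)_{i=1}^N$ and a norm $\Psi$, consider
\begin{equation}\label{eq:proc}
\hat t\in\argmin_{t\in\R^d}\Big(\frac1N\sum_{i=1}^N(Y_i-\inr{X_i,t})^2+\lambda\Psi(t)\Big).
\end{equation}
When there is no noise, one minimizes $\Psi$ among the vectors that fit the data exactly. We assume throughout that $X$ is isotropic and $L$-subgaussian, that is, $\|\inr{X,t}\|_{L_2}=|t|$ and $\|\inr{X,t}\|_{L_p}\le L\sqrt p\,|t|$ for $p\ge2$, where $|\cdot|$ is the Euclidean norm. The noise $\xi=Y-\inr{X,t^*}$ belongs to $L_q$ for some $q>2$ and may depend on $X$.

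Lecu\'e and Mendelson \cite{LM} explained why the error of \eqref{eq:proc} can reflect the structure of $t^*$ rather than the size of $\Psi(t^*)$. What matters is that $\Psi$ has large subdifferentials at structured points. They expressed this as a \emph{sparsity equation} and solved it for the LASSO, SLOPE and the trace norm. Their theory starts from a given norm. In most problems it is the \emph{model} that is given, a cone of plausible signals, and one has to ask whether any suitable norm exists. This question of the best convex regularizer is raised in \cite{CRPW,OJFEH,TGV}. For many curved models all known norms are far worse than non-convex procedures, and it has been unclear whether convexity itself is to blame.

We measure the size of a closed convex set $C\subset\R^d$ by
$$
\cD(C)=\big(\E\dist^2(G,C)\big)^{1/2},
$$
where $G$ is a standard Gaussian vector. Large sets have small $\cD$. This parameter is familiar from \cite{CRPW,ALMT}. If $\cD^2(\partial\Psi(t^*))\le K$ and $N\gtrsim K$, then $t^*$ is recovered exactly in the noiseless case, and in general
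\begin{equation}\label{eq:rate}
|\hat t-t^*|^2\lesssim\|\xi\|_{L_q}^2\frac KN\qquad\text{for }\lambda\sim\frac{\|\xi\|_{L_q}}{\sqrt N}
\end{equation}
(see Theorem \ref{thm:stat}). For $s$-sparse vectors, a multiple of the $\ell_1$ norm gives $K\sim s\log(ed/s)$. The goal is a norm for which $K$ is close to the dimension of the model.

Discretization does not reach this goal. Replacing a $k$-dimensional model by an $\eps$-net costs $k\log(1/\eps)$ and leaves an error $\eps$. The cost diverges as the noise vanishes, and exact recovery is lost. We will see that this divergence is sometimes unavoidable, and that curvature is what rules it out.

\medskip
{\bf The main result (Theorem \ref{thm:main}) concerns unions of flat cones, where `flat' means, roughly, that the bending of the cone is dominated by a convex function of small slope. If the cones have dimensions $k_m$ and $\sum_me^{-x_m}\le1$, there is a single norm for which $\cD^2(\partial\Psi(t))\lesssim1+k_m+x_m$ at every point $t$ of the $m$-th cone.}
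\medskip

The cones may cross or touch one another in any way. We now describe the consequences, and the lower bounds that accompany them.

\medskip\noindent{\bf Manifolds.}

\begin{Definition}\label{def:reg}
Let $\kappa\ge1$ and $0<\alpha\le1$. A set $M\subset S^{d-1}$ is $(k,\kappa,\alpha)$-regular if every $t\in M$ lies in a subspace $T_t$ of dimension at most $k$, with orthogonal projection $P_t$, such that
$$
\dist(t',T_t)\le\kappa|t'-t|^{1+\alpha}\quad\text{and}\quad\|P_t-P_{t'}\|\le\kappa|t-t'|^\alpha\qquad(t,t'\in M).
$$
\end{Definition}

The model is the cone $\R M$, and $T_t$ is its tangent space. The case $\alpha=1$ is that of bounded curvature. It includes every closed submanifold of the sphere with reach $\tau$, with $\kappa\sim1/\tau$ \cite{Fed,BLW}. Write $\cN(M,\eps)$ for the least number of $\eps$-balls centred in $M$ that cover $M$.

\begin{Theorem}\label{thm:man}
If $M$ is $(k,\kappa,1)$-regular, there is a norm $\Psi$ such that for every $t\in\R M$,
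$$
\cD^2(\partial\Psi(t))\lesssim k+\log\cN\Big(M,\frac1{16\kappa\sqrt d}\Big).
$$
\end{Theorem}

For a manifold of volume $V$ and reach $\tau$ the bound is $\lesssim k\log(d/\tau)+\log(1+V)$. Baraniuk and Wakin \cite{BW} showed that roughly this many random measurements embed the manifold stably, so that a non-convex search over the manifold recovers the signal. Theorem \ref{thm:man} replaces the search by the minimization of a norm. The exponent $\alpha=1$ cannot be lowered.

\begin{Theorem}\label{thm:low}
There is an absolute constant $\kappa$ for which the following holds. For every $0<\alpha<1$ and every even $d\ge8$ there is a $(2,\kappa,\alpha)$-regular closed curve $M\subset S^{d-1}$ of length at most $\kappa$ with this property. For every convex $\varphi:\R^d\to\R$ there is $t\in M$ such that, if $A$ is an $N\times d$ standard Gaussian matrix and $N\le d/8$, then with probability at least $1-2e^{-d/16}$, $t$ is not the unique minimizer of $\varphi$ on $\{x:Ax=At\}$.
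\end{Theorem}

By a dimension count, three Gaussian measurements almost surely identify a given point of the cone over a curve. Thus, among curves of bounded length and bounded $\kappa$, the worst-case cost of convexity is $O(\log d)$ for $\alpha=1$ and of order $d$ for every $\alpha<1$.

\medskip\noindent{\bf The sparsity equation.}

Theorem \ref{thm:man} controls the subdifferential on average over $G$. The sparsity equation asks for more: subgradients must be almost norming for \emph{every} direction $h$ with $\Psi(h)/|h|$ large. We use it in the scale-free form
\begin{equation}\label{eq:dec}
\ell_*(B_\Psi)\le1,\qquad\Psi(t+h)\ge\Psi(t)+\Psi(h)-r|h|\quad(t\in\R M,\ h\in\R^d),
\end{equation}
where $B_\Psi$ is the unit ball of $\Psi$ and $\ell_*(V)=\E\sup_{h\in V}|\inr{G,h}|$. As explained in Section \ref{sec:sparsity}, \eqref{eq:dec} implies the condition $\Delta(\rho)\ge4\rho/5$ of \cite{LM}. It also implies that $N\gtrsim r^2$ measurements recover all the points of the model simultaneously.

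\begin{Theorem}\label{thm:unif}
There are absolute constants $c_0,c,c'>0$ for which the following holds.
\begin{enumerate}
\item Let $M=-M\subset S^{d-1}$, $\kappa\ge2$ and $U=\{x:\dist(x,M)<1/\kappa\}$. Let $\Pi:U\to\R^d$ be a $C^3$ map that fixes every point of $M$ and whose first three derivatives have norm at most $\kappa$. Set
$$
K=1+\log\cN\big(\Pi(U),c_0\kappa^{-8}d^{-4}\big).
$$
Then some norm satisfies \eqref{eq:dec} with $r=c\sqrt K$.
\item For every even $d\ge4$ there is a $(2,c,1)$-regular closed curve of length at most $c$ for which \eqref{eq:dec} forces $r\ge c'\sqrt d$. This remains true if $\Psi(h)$ is replaced by $\Psi(h)/2$ in \eqref{eq:dec}.
\end{enumerate}
\end{Theorem}

For a smooth compact manifold, $\Pi$ may be the nearest-point map, and then $\Pi(U)=M$. If $\Pi$ is an autoencoder whose decoder is a $\kappa$-Lipschitz map on the unit ball of $\R^k$, then $K\lesssim k\log(\kappa d)$.

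\medskip\noindent{\bf Matrices and tensors.}

Let $t\in(\R^n)^{\otimes p}$, with $n,p\ge2$. It has \emph{Tucker rank} at most $r$ if each of its $p$ unfoldings has rank at most $r$. We call it \emph{$s$-sparse} if it is supported on $I_1\times\dots\times I_p$ with $|I_j|\le s$. For $p=2$ these are the simultaneously sparse and low-rank matrices.

If $t=t_1+\dots+t_r$ with non-zero $t_i$ of rank one, the \emph{condition number} of this CP decomposition \cite{BV} is the least $\kappa$ such that $(\sum|h_i|^2)^{1/2}\le\kappa|\sum h_i|$ whenever each $h_i$ is tangent at $t_i$ to the cone of rank-one tensors. It does not depend on the sizes $|t_i|$.

\begin{Theorem}\label{thm:ten}
There is a norm $\Psi$ on $(\R^n)^{\otimes p}$ with both of the following properties.
\begin{enumerate}
\item For all $1\le r\le s\le n$ and every $s$-sparse $t$ of Tucker rank at most $r$,
$$
\cD^2(\partial\Psi(t))\lesssim_p(r^p+rs)\log n.
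$$
\item For all $r$ and every $t$ that has a CP decomposition with $r$ terms and condition number $\kappa<\infty$,
$$
\cD^2(\partial\Psi(t))\lesssim_prn\log(\kappa n).
$$
\end{enumerate}
\end{Theorem}

Up to the logarithms, these are the numbers of parameters in the models. The first bound requires no incoherence and no lower bound on singular values or entries.

For sparse low-rank matrices, Theorem \ref{thm:ten} gives $rs\log n$. In contrast, combinations of the usual sparsity norms and the trace norm need about $\min\{s^2,rn\}$ measurements \cite{OJFEH}; see also \cite{KSJ}. Better atomic norms were proposed in \cite{ROV,MRD}, with fast rates for matrices of rank one. For tensors of Tucker rank $r$ we obtain $(r^p+rn)\log n$. The sum of the trace norms of the unfoldings needs $rn^{p-1}$ measurements, and a square unfolding gives $r^{\lfloor p/2\rfloor}n^{\lceil p/2\rceil}$ \cite{MHWG}. The tensor nuclear norm gives $r^2n$ when $p=3$ \cite{RYC}. Theorem \ref{thm:ten} shows that none of these polynomial gaps is caused by convexity. We do not claim that the norm can be evaluated efficiently.

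\medskip
The closest precursor of the method is the observation in \cite{CRPW} that the vertices of a vertex-transitive polytope are easy to recover, because their normal cones have equal measure. Prescribing the measures of such cells without symmetry goes back to Alexandrov; see \cite{AHA}. On a curved model the cells typically have measure zero. We replace their measure by a count of volumes in the tangent directions, in the spirit of the Alexandrov--Bakelman--Pucci estimate. Our notion of flatness is a quantitative relative of the delta-convex mappings of \cite{VZ}. Regularizers that are optimal for a different criterion, based on likelihood, are studied in \cite{MLS}.

\subsection{Notation}
Absolute constants are denoted by $c,c',c_0,\dots$ and may change from line to line. Dependence on parameters is shown as in $c(L)$ or $\lesssim_p$. The Euclidean unit ball is $B_2$, and $\|\cdot\|$ is the operator norm. The standard Gaussian measure is $\gamma$, and on a subspace $E$ it is $\gamma_E$. Empirical means are denoted by $P_N$. A \emph{cone} is a set invariant under multiplication by positive scalars. We set $\cD(\emptyset)=\infty$.

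\section{Preliminaries: the regularized functional}
We use the following known facts.
\begin{description}
\item[(F1)] If $f$ is $1$-Lipschitz then $Pr(f(G)\ge\E f(G)+u)\le e^{-u^2/2}$. For every closed set $Y$, $\E\dist^2(G,Y)\le2\log(1/\gamma(Y))$, by the transport inequality of \cite{Tal96}.
\item[(F2)] There are $c_1,c_2>0$ that depend only on $L$ such that, if $V\subset S^{d-1}$ and $\ell_*(V)\le4c_1\sqrt N$, then with probability at least $1-2e^{-c_2N}$ one has $P_N\inr{X,h}^2\ge3/4$ for all $h\in V$ \cite{LMPV}.
\item[(F3)] If $\zeta\in L_q$ with $q>2$, and $V\subset\R^d$, then with probability at least $1-\delta$,
$$
\sup_{h\in V}|(P_N-\E)\zeta\inr{X,h}|\le c(L,q,\delta)\|\zeta\|_{L_q}\ell_*(V)/\sqrt N .
$$
This is \cite[Corollary 1.10]{Men}. The variable $\zeta$ may depend on $X$.
\end{description}

\begin{Lemma}\label{lem:D}
Let $C$ and $C_n$ be closed convex sets.
\begin{enumerate}
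\item If $C\ne\emptyset$, it contains a point of norm at most $\cD(C)$.
\item If $C$ contains every limit point of every sequence $z_n\in C_n$, then $\cD(C)\le\liminf\cD(C_n)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $\pi(G)$ be the point of $C$ nearest to $G$. Then $\E\pi(G)\in C$ and $|\E\pi(G)|=|\E(\pi(G)-G)|\le\cD(C)$. For the second claim, $\dist(x,C)\le\liminf\dist(x,C_n)$ for every $x$, and Fatou's lemma applies.
\end{proof}

The next statement turns bounds on $\cD$ into statistical guarantees. It combines the quadratic--multiplier decomposition of \cite{LM} with the standard use of $\cD$ in \cite{CRPW,ALMT}.

\begin{Theorem}\label{thm:stat}
Let $\Psi$ be a norm, $v\in\R^d$, $r\ge\max\{1,\cD(\partial\Psi(v))\}$ and $N\ge c(L)r^2$.
\begin{enumerate}
\item With probability at least $1-2e^{-c_2N}$, $v$ is the unique minimizer of $\Psi$ on $\{t:\inr{X_i,t}=\inr{X_i,v},\ i\le N\}$.
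\item If $\sigma>0$, $\sigma\ge\|Y-\inr{X,v}\|_{L_q}$ and $\lambda\ge c(L,q,\delta)\sigma/\sqrt N$, then with probability at least $1-\delta-2e^{-c_2N}$,
$$
|\hat t-t^*|^2\le|v-t^*|^2+2\lambda^2r^2 .
$$
\end{enumerate}
\end{Theorem}
\begin{proof}
Set $\Psi'(h)=\max_{z\in\partial\Psi(v)}\inr{z,h}$ and $p(h)=\Psi'(h)+2r|h|$. Lemma \ref{lem:D} gives $p(h)\ge r|h|$. Hence every $h\in V=\{p\le1\}$ satisfies
$$
\inr{G,h}\le\Psi'(h)+|h|\dist(G,\partial\Psi(v))\le1+\dist(G,\partial\Psi(v))/r .
$$
Since $0\in V$, it follows that $\ell_*(V)\le4$. By (F2), with probability at least $1-2e^{-c_2N}$,
\begin{equation}\label{eq:quad}
P_N\inr{X,h}^2\ge\tfrac34|h|^2\quad\text{whenever }p(h)\le c_1\sqrt N|h| .
\end{equation}
We may assume that $8r\le c_1\sqrt N$. If $\Psi(v+h)\le\Psi(v)$ then $p(h)\le2r|h|$, so \eqref{eq:quad} proves the first claim.

For the second, put $h=\hat t-v$ and $\zeta=Y-\inr{X,v}$. Optimality of $\hat t$ and monotonicity of $\partial\Psi$ give
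$$
2P_N\zeta\inr{X,h}-2P_N\inr{X,h}^2\ge\lambda\Psi'(h).
$$
Isotropy gives $\E\zeta X=t^*-v$, and so $|t^*-v|\le\sigma$. By (F3), with probability at least $1-\delta$ one has $2(P_N-\E)\zeta\inr{X,\cdot}\le\lambda p(\cdot)/2$ on $\R^d$. Therefore
\begin{equation}\label{eq:basic}
2P_N\inr{X,h}^2+\tfrac\lambda2p(h)\le2\inr{t^*-v,h}+2\lambda r|h| .
\end{equation}
In particular $p(h)\le(4\sigma/\lambda+4r)|h|\le c_1\sqrt N|h|$, and \eqref{eq:quad} applies to $h$. Using \eqref{eq:basic} again,
$$
|\hat t-t^*|^2-|v-t^*|^2=|h|^2-2\inr{t^*-v,h}\le2\lambda r|h|-\tfrac12|h|^2\le2\lambda^2r^2. \qedhere
$$
\end{proof}

\section{The main result}
\begin{Definition}\label{def:flat}
A set $S\subset\R^d$ is $k$-flat if there are a subspace $E$ of dimension at most $k$ and a function $g:S\to\R$ with the following property. For every $t\in S$ and every $y\in E^\perp$ with $|y|\le\sqrt d$, there is $v\in E$ with $|v|\le1$ such that
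\begin{equation}\label{eq:flat}
g(t')-g(t)\ge\inr{y+v,t'-t}\qquad\text{for all }t'\in S .
\end{equation}
\end{Definition}

A point is $0$-flat and $\R^d$ is $d$-flat, with $g=0$. In general, a flat set is a graph over $E$. Indeed, if $0\ne t'-t\in E^\perp$, then \eqref{eq:flat} gives both $g(t')>g(t)$ and $g(t)>g(t')$.

\begin{Theorem}\label{thm:main}
Let $(S_m)$ be a countable family of cones in $\R^d$, where $S_m$ is $k_m$-flat, and let $\sum_me^{-x_m}\le1$. There is a norm $\Psi$ such that for every $m$ and every $t$ in the closure of $S_m$,
$$
\cD(\partial\Psi(t))\le23\sqrt{1+k_m+x_m}.
$$
\end{Theorem}

The proof has three steps. First, whatever penalty is placed on finitely many points of the model, one of them has a large subdifferential. Second, a fixed-point argument gives a penalty for which all of them do. Third, we pass to the limit. The sets $S_m$ need not be cones in the first two steps.

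Set $r_m=\sqrt{1+k_m+x_m}$ and fix a finite set $T\subset\bigcup_mS_m$. For $t\in T$, let $m(t)$ minimize $r_m$ among the indices with $t\in S_m$. For a probability vector $w$ on $T$, define the cells
$$
C_t(w)=\{z\in\R^d:w_{t'}e^{\inr{z,t'}}\le w_te^{\inr{z,t}}\text{ for all }t'\in T\}.
$$
They are closed and convex, they cover $\R^d$, and $C_t(w)$ is empty if $w_t=0$. If $w_t>0$ and $\varphi=-\log w$, then
\begin{equation}\label{eq:cell}
C_t(w)=\{z:\varphi(t')-\varphi(t)\ge\inr{z,t'-t}\text{ for all }t'\in T\}.
\end{equation}

\begin{Lemma}\label{lem:one}
For every $w$ there is $t\in T$ with $w_t>0$ and $\cD(C_t(w))\le11r_{m(t)}$.
\end{Lemma}
\begin{proof}
Write $C_t=C_t(w)$ and $T_m=\{t:m(t)=m,\ w_t>0\}$. As the cells cover $\R^d$, there is $m$ with $\sum_{t\in T_m}\gamma(C_t)\ge e^{-x_m}$. Fix this $m$, put $x=x_m$ and $r=r_m$, and let $E$ and $g$ be as in Definition \ref{def:flat} for $S_m$. Write $z=u+y$ with $u\in E$ and $y\in E^\perp$, and set
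$$
Z=\{u+y:|u|\le3r,\ |y|\le3r\sqrt d\}.
$$
By (F1), $\gamma(Z^c)\le2e^{-2r^2}\le e^{-x}/2$. Distinct cells meet in null sets, so
\begin{equation}\label{eq:mass}
\sum_{t\in T_m}\gamma(C_t\cap Z)\ge e^{-x}/2 .
\end{equation}
Let $Y_t$ be the projection of $C_t\cap Z$ onto $E^\perp$, and let $W_t(y)=\{u\in E:u+y\in C_t\cap Z\}$. We will show that some $Y_t$ has large measure.

Put $\psi=\varphi+3rg$ on $T_m$ and
$$
V_t=\{a\in E:|a|\le6r,\ \psi(t')-\psi(t)\ge\inr{a,t'-t}\text{ for all }t'\in T_m\}.
$$
Fix $t\in T_m$ and $y\in Y_t$. Apply \eqref{eq:flat} to $-y/(3r)$. It provides $v\in E$, which depends only on $t$ and $y$, such that $|v|\le1$ and
$$
3r(g(t')-g(t))\ge\inr{-y+3rv,t'-t}\qquad(t'\in T_m).
$$
Adding this to the inequality in \eqref{eq:cell} cancels $y$, and shows that
$$
W_t(y)+3rv\subset V_t .
$$
Hence $\vol_E(W_t(y))\le\vol_E(V_t)$ for \emph{every} $y$.

The points of $T_m$ have distinct projections onto $E$. For $t\ne t'$, the set $V_t\cap V_{t'}$ therefore lies in a hyperplane of $E$. (If $E=\{0\}$ then $T_m$ is a single point, and $\vol_E$ is the counting measure.) With $k=\dim E$,
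$$
(2\pi)^{-k/2}\sum_{t\in T_m}\vol_E(V_t)\le(2\pi)^{-k/2}\vol_E(6rB_2\cap E)\le e^{18r^2}.
$$
The density of $\gamma_E$ is at most $(2\pi)^{-k/2}$. By Fubini's theorem and \eqref{eq:mass},
$$
\frac{e^{-x}}2\le\sum_{t\in T_m}\gamma_{E^\perp}(Y_t)\,(2\pi)^{-k/2}\vol_E(V_t)\le e^{18r^2}\max_{t\in T_m}\gamma_{E^\perp}(Y_t).
$$
So $\gamma_{E^\perp}(Y_t)\ge e^{-19r^2}$ for some $t\in T_m$. Above each point of $Y_t$ there is a point of $C_t$ with $|u|\le3r$. Thus
$$
\dist(G,C_t)\le\dist(P_{E^\perp}G,Y_t)+|P_EG|+3r,
$$
and (F1) gives $\cD(C_t)\le(\sqrt{38}+1+3)r\le11r$.
\end{proof}

\begin{Lemma}\label{lem:all}
There is $\varphi:T\to\R$ whose cells \eqref{eq:cell} satisfy $\cD(C_t)\le11r_{m(t)}$ for every $t\in T$.
\end{Lemma}
\begin{proof}
Let ${\cal W}_t$ be the set of probability vectors $w$ with $\cD(C_t(w))\le11r_{m(t)}$. It is closed by Lemma \ref{lem:D}. By Lemma \ref{lem:one}, for every $T'\subset T$ the vectors supported on $T'$ are covered by $\bigcup_{t\in T'}{\cal W}_t$. These are the hypotheses of the Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM}, which yields some $w\in\bigcap_{t\in T}{\cal W}_t$. All its cells are non-empty, so all its coordinates are positive. Take $\varphi=-\log w$.
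\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Enlarge the family by adding the flat cones $-S_m$ and $\R^d$. Assign $x_m+\log4$ to each of $S_m$ and $-S_m$, and $\log2$ to $\R^d$. This increases $r_m$ by at most a factor $2$.

Let $T^1\subset T^2\subset\cdots$ be finite sets whose union $T^\infty$ contains a dense subset of every member of the family. Let $\varphi_n$ be given by Lemma \ref{lem:all} for $T^n$, normalized to vanish at a fixed point of $T^1$. Since $\R^d$ is in the family, Lemma \ref{lem:D} shows that every cell contains a point of norm at most $c\sqrt d$. The $\varphi_n$ are therefore $c\sqrt d$-Lipschitz. Along a subsequence they converge on $T^\infty$, and the limit extends to a Lipschitz function $\varphi$ on $\R^d$.

Let $t\in T^\infty$. Every limit point of vectors taken from the successive cells of $t$ is a subgradient of $\varphi$ at $t$. So $\varphi$ has subgradients on a dense set, and being continuous, it is convex. By Lemma \ref{lem:D},
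$$
\cD(\partial\varphi(t))\le22r_m\qquad\text{for }t\in T^\infty\cap(\pm S_m).
$$
The graph of $\partial\varphi$ is closed, so the same lemma extends this bound to the closure of $\pm S_m$.

Next, $\Psi_0(x)=\lim_{j\to\infty}\varphi(jx)/j$ is finite and sublinear. Limit points of $z_j\in\partial\varphi(jt)$ belong to $\partial\Psi_0(t)$. Since the $S_m$ are cones, $\Psi_0$ obeys the same bound. Finally,
$$
\Psi(x)=\tfrac12\big(\Psi_0(x)+\Psi_0(-x)\big)+|x|
$$
is a norm, and $\partial\Psi(t)$ contains $\frac12(\partial\Psi_0(t)-\partial\Psi_0(-t))+e$ for some $|e|\le1$. As $G$ is symmetric, $\cD(\partial\Psi(t))\le22r_m+1\le23r_m$.
\end{proof}

\section{The role of curvature}
\subsection{From curvature to flatness}
A \emph{control} on a set $S\subset\R^{d'}$ consists of a function $g:S\to\R$, vectors $w_t$ and subspaces $T_t$, with orthogonal projections $P_t$, such that
\begin{equation}\label{eq:control}
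\dist(t'-t,T_t)\le g(t')-g(t)-\inr{w_t,t'-t}\qquad(t,t'\in S).
\end{equation}
For a manifold of bounded curvature, $g$ may be quadratic. Near a singularity the curvature is unbounded, but a non-smooth $g$ may still work.

The next lemma cuts a controlled set into flat pieces. In the examples, the size of the vectors $w_t$ affects only the number of pieces, which enters Theorem \ref{thm:main} through its logarithm. A crude control is therefore enough for a nearly optimal norm.

\begin{Lemma}\label{lem:chart}
Let $S\subset\R^{d'}$ have a control, let $t_0\in S$, and let $A:\R^{d'}\to\R^d$ be linear with $\|A\|\le1$. Assume that $|Ah|\ge\theta|h|$ on $T_{t_0}$ for some $0<\theta\le1$, and put $\eta=\theta^2/(8\sqrt d)$. Then the image under $A$ of
$$
S_0=\{t\in S:|w_t-w_{t_0}|\le\eta,\ \|P_t-P_{t_0}\|\le\eta\}
$$
is $(\dim T_{t_0})$-flat.
\end{Lemma}
\begin{proof}
After subtracting $\inr{w_{t_0},\cdot}$ from $g$, we may assume that $|w_t|\le\eta$ on $S_0$. Set $E=AT_{t_0}$. Fix $t\in S_0$ and $y\in E^\perp$ with $|y|\le\sqrt d$. Since $A^\top y\perp T_{t_0}$, one has $|P_tA^\top y|\le\eta\sqrt d$.

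For $a\in T_{t_0}$,
$$
|P_tA^\top Aa|\ge|P_{t_0}A^\top Aa|-\eta|a|\ge\theta^2|a|/2 .
$$
The spaces $T_t$ and $T_{t_0}$ have the same dimension, because $\eta<1$. Hence there is $a\in T_{t_0}$ with
$$
P_tA^\top Aa=P_t(3\sqrt d\,w_t-A^\top y),\qquad|a|\le2\theta^{-2}\cdot4\eta\sqrt d=1 .
$$
Put $v=Aa$ and $b=A^\top(y+v)-3\sqrt d\,w_t$. Then $v\in E$, $|v|\le1$, $b\perp T_t$ and $|b|\le3\sqrt d$. By \eqref{eq:control}, for $t'\in S_0$,
$$
\inr{y+v,At'-At}\le3\sqrt d\,\big(\inr{w_t,t'-t}+\dist(t'-t,T_t)\big)\le3\sqrt d\,(g(t')-g(t)).
$$
Choosing one preimage for each point of $AS_0$ gives \eqref{eq:flat}, with the function $3\sqrt d\,g$.
\end{proof}

\subsection{Two curves}
Both lower bounds use lacunary curves. Let $d=2J$ and identify $\R^d$ with $\mathbb C^J$. For an odd integer $b\ge3$ and positive numbers $a_j$ with $a_0=1$, set
$$
\omega(s)=Z^{-1}\big(a_je^{ib^js}\big)_{j=0}^{J-1},\qquad Z^2=\sum_ja_j^2,\qquad M=\{\omega(s):s\in\R\}.
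$$
Then $M=-M\subset S^{d-1}$. The curve has constant speed, and a group of orthogonal maps acts transitively on it. In both examples $Z$ and $|\omega'|$ will be of order one. The first coordinate then gives $|\omega(s)-\omega(s')|\gtrsim|s-s'|$ for $|s-s'|\le\pi$. Taking $T_{\omega(s)}={\rm span}(\omega(s),\omega'(s))$, we see that $M$ is $(2,c,\alpha)$-regular once
\begin{equation}\label{eq:holder}
|\omega'(s)-\omega'(s')|\lesssim|s-s'|^\alpha .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:low}]
Take $a_j=b^{-(1+\alpha)j}$, with $b$ so large that $b^{-2\alpha}$ and $b^{-2(1-\alpha)}$ are at most $1/2$. Summing two geometric series,
$$
|\omega'(s)-\omega'(s')|^2\le\sum_jb^{-2\alpha j}\min\{b^j|s-s'|,2\}^2\le10|s-s'|^{2\alpha}.
$$
Thus \eqref{eq:holder} holds with a constant that does not depend on $b$, $d$ or $\alpha$.

Given a convex $\varphi$, let $t$ \emph{maximize} $\varphi$ over $M$. By rotation invariance we may assume that $t=\omega(0)$. Put
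$$
h_j=\tfrac12\big(\omega(\pi b^{-j})+\omega(-\pi b^{-j})\big)-t,\qquad0\le j<J .
$$
Suppose that $Ah=0$ for some convex combination $h$ of the $h_j$. Then $h\ne0$, since $\inr{h_j,t}<0$ for all $j$. Also $t+h\in{\rm conv}(M)$, and so $\varphi(t+h)\le\varphi(t)$. Hence $t$ is not the unique minimizer. It remains to bound from below the probability that $0\in{\rm conv}(Ah_0,\dots,Ah_{J-1})$, and it suffices to treat $N=\lfloor d/8\rfloor$.

Let $e_l$ be the real unit vector in the $l$-th coordinate. The vector $-Zh_j/(2a_j)$ equals $\sum_l\frac{a_l}{2a_j}(1-\cos(\pi b^{l-j}))e_l$. The coefficient of $e_l$ is $1$ for $l=j$ and is $b^{-(1+\alpha)(l-j)}$ for $l>j$. For $l<j$ it is at most $\frac{\pi^2}4b^{-(1-\alpha)(j-l)}$. So this vector tends to $e_j$ as $b\to\infty$.

The vectors $Ae_j$ are independent standard Gaussians in $\R^N$. By Wendel's theorem \cite{Wen} and Hoeffding's inequality, the origin is interior to their convex hull except with probability
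$$
2^{-(J-1)}\sum_{l=0}^{N-1}\binom{J-1}l\le e^{-J/8}=e^{-d/16}.
$$
Being interior is stable under small perturbations. Hence for $b$ large enough, depending only on $d$ and $\alpha$, the required probability is at least $1-2e^{-d/16}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unif}, part 2]
Take $b=3$ and $a_j=9^{-j}/\sqrt J$ for $j\ge1$. Then $|\omega''|\le\sqrt2$, so \eqref{eq:holder} holds with $\alpha=1$. Assume \eqref{eq:dec} with $\Psi(h)/2$ in place of $\Psi(h)$. For $h=\omega(s+\eps)+\omega(s-\eps)-2\omega(s)$,
$$
\Psi(\omega(s+\eps))+\Psi(\omega(s-\eps))\ge\Psi(2\omega(s)+h)\ge2\Psi(\omega(s))+\tfrac12\Psi(h)-r|h| .
$$
Average over $s\in[0,2\pi]$, divide by $\eps^2$ and let $\eps\to0$. This gives
$$
\E_s\Psi(\omega''(s))\le2\sqrt2\,r .
$$
Let $W(s)=(0,e^{3is},e^{9is},\dots,e^{3^{J-1}is})$. Lacunary series are subgaussian \cite{Zyg}: $\|\inr{W,h}\|_{L_p}\lesssim\sqrt p\,|h|$ for $p\ge2$. By Talagrand's comparison theorem for subgaussian processes \cite{Tal14}, the dual norm satisfies $\E_s\Psi^*(W(s))\lesssim\ell_*(B_\Psi)\le1$. On the other hand, for every $s$,
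$$
\Psi(\omega''(s))\,\Psi^*(W(s))\ge|\inr{\omega''(s),W(s)}|=\frac{J-1}{Z\sqrt J}\gtrsim\sqrt d .
$$
Jensen's inequality yields $\E_s\Psi(\omega''(s))\gtrsim\sqrt d$, and so $r\gtrsim\sqrt d$.
\end{proof}

\section{The sparsity equation for smooth models}\label{sec:sparsity}
Let us first explain what \eqref{eq:dec} gives when $r=c\sqrt K$ and $N\ge c(L)K$. Apply (F2) to $\{h\in S^{d-1}:\Psi(h)\le c_1\sqrt N\}$. With probability at least $1-2e^{-c_2N}$, every $h\ne0$ orthogonal to $X_1,\dots,X_N$ has $\Psi(h)>c_1\sqrt N|h|\ge r|h|$. On this one event, $\Psi(t+h)>\Psi(t)$ for all $t\in\R M$, so every point of the model is recovered.

Moreover, \eqref{eq:dec} implies that $\max_{z\in\partial\Psi(v)}\inr{z,h}\ge\Psi(h)-r|h|$ for $v\in\R M$. If $\Psi(t^*-v)\le\rho/20$ then, in the notation of \cite{LM}, $\Delta(\rho)\ge\rho-c\sqrt K\,r(\rho)$. Since $\ell_*(B_\Psi)\le1$, the estimates in \cite[Section 5]{LM} allow the choice
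$$
r^2(\rho)\sim_{L,q,\delta}\max\{\|\xi\|_{L_q}\rho/\sqrt N,\ \rho^2/N\}.
$$
So the sparsity equation $\Delta(\rho)\ge4\rho/5$ holds for $\rho\sim_{L,q,\delta}\|\xi\|_{L_q}K/\sqrt N$ and $N\gtrsim_{L,q,\delta}K$. The main theorem of \cite{LM} then gives \eqref{eq:rate} together with $\Psi(\hat t-t^*)\le\rho$.

\begin{proof}[Proof of Theorem \ref{thm:unif}, part 1]
If $K>d$, the norm $\sqrt d\,|\cdot|$ satisfies \eqref{eq:dec} with $r=2\sqrt d$. Assume that $K\le d$. We build a penalty on a net, smooth it along the model, and then turn it into a norm.

\smallskip\noindent\emph{Step 1: a net.}
Let $\eps=c_0\kappa^{-8}d^{-4}$ and let $T\subset\Pi(U)$ be an $\eps$-net with $1+\log|T|=K$. Apply Lemma \ref{lem:all} to the singletons of $T$, with $x_m=\log|T|$. This gives $\varphi:T\to\R$ with $\cD(C_t)\le11\sqrt K$ for all $t\in T$. Put $r_0=14\sqrt K$ and
$$
\cZ=\{z:|z|\le3\sqrt d,\ \dist(\pm z,C_t)\le r_0\text{ for all }t\in T\}.
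$$
This set is convex, symmetric and compact. By (F1), a union bound and Markov's inequality, $\gamma(\cZ)\ge3/4$.

For $z\in\cZ$ and $t\in T$, choose $|v_t|\le r_0$ with $z+v_t\in C_t$. The function
$$
f_z(x)=\max_{t\in T}\big(\varphi(t)-\inr{z,t}+\inr{v_t,x-t}\big)
$$
is convex and $r_0$-Lipschitz, and it equals $\varphi-\inr{z,\cdot}$ on $T$. Extend $\varphi$ measurably to $\Pi(U)$ by its value at a nearest point of $T$. For every $z\in\cZ$,
\begin{equation}\label{eq:split}
\varphi=\inr{z,\cdot}+f_z+e_z\quad\text{on }\Pi(U),\qquad\text{where }|e_z|\le17\eps\sqrt d .
\end{equation}

\smallskip\noindent\emph{Step 2: smoothing.}
Let $H$ have a smooth density supported in $B_2$ whose first and second directional derivatives have $L_1$ norms at most $cd$ and $cd^2$. A product of one-dimensional bump functions will do. Set $\eta=1/(400\kappa^3\sqrt d)$ and $U'=\{x:\dist(x,M)<1/(2\kappa)\}$. For $x\in U'$ define
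$$
\tilde\varphi(x)=\E\varphi(\Pi(x+\eta H)),\quad a_H(x)=\Pi(x+\eta H)-\Pi(x),\quad b_z(x)=\E e_z(\Pi(x+\eta H)).
$$
The map $a_H$ and its first two derivatives are bounded by $\kappa\eta$. This is where the third derivative of $\Pi$ is used. Differentiating the density shows that $b_z$ and its first two derivatives are bounded by $c\eps d^{5/2}/\eta^2$.

If a map $F$ on $U'$ and its first two derivatives are bounded by $\beta$, then
\begin{equation}\label{eq:taylor}
|F(t')-F(t)-DF(t)(t'-t)|\le9\kappa^2\beta|t'-t|^2\qquad(t,t'\in M).
\end{equation}
For $|t'-t|<1/(2\kappa)$ this is Taylor's formula. Otherwise it follows from the bounds on $F$ and $DF$.

Fix $z\in\cZ$ and $t\in M$. Since $\Pi$ fixes $M$, \eqref{eq:split} gives, for every $t'\in M$,
$$
\tilde\varphi(t')=\inr{z,t'}+\E\inr{z,a_H(t')}+\E f_z(t'+a_H(t'))+b_z(t').
$$
Let $v_H$ be a subgradient of $f_z$ at $t+a_H(t)$, chosen measurably, so that $|v_H|\le r_0$. By convexity of $f_z$,
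$$
\tilde\varphi(t')-\tilde\varphi(t)\ge\inr{z+\E v_H,t'-t}+\E\inr{z+v_H,a_H(t')-a_H(t)}+b_z(t')-b_z(t).
$$
Now $|z+v_H|\le17\sqrt d$. Apply \eqref{eq:taylor} to $a_H$ and to $b_z$. If $c_0$ is small enough, the terms after the first sum to at least $\inr{v',t'-t}-|t'-t|^2$, where $|v'|\le1$ and $v'$ does not depend on $t'$. On the sphere, $-|t'-t|^2=\inr{2t,t'-t}$.

Let $r_1=r_0+3$. We have shown that for all $z\in\cZ$ and $t\in M$ there is $v$ with $|v|\le r_1$ such that
\begin{equation}\label{eq:support}
\psi(t')-\psi(t)\ge\inr{z+v,t'-t}\qquad\text{for all }t'\in M,
\end{equation}
where $\psi=\tilde\varphi$. Since $M$ and $\cZ$ are symmetric, the same is true for $\psi(t)=\frac12(\tilde\varphi(t)+\tilde\varphi(-t))$, and we use this even function from now on.

\smallskip\noindent\emph{Step 3: the norm.}
Taking $t'=-t$ in \eqref{eq:support}, for both $z$ and $-z$, shows that $|\inr{z,t}|\le r_1$. Taking $z=0$ shows that $\psi$ varies by at most $2r_1$. After adding a constant, $2r_1\le\psi\le4r_1$.

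For $z,t,v$ as in \eqref{eq:support}, put $\beta=\psi(t)-\inr{z+v,t}\in[0,6r_1]$ and $z'=z+v+\beta t$. Then $|z'-z|\le7r_1$, and for $t'\in M$,
$$
\inr{z',t'}\le\inr{z+v,t'}+\beta\le\psi(t'),
$$
with equality throughout when $t'=t$. Let $\Psi_0$ be the support function of the symmetric, convex, compact set
$$
Q=\{\zeta\in\cZ+7r_1B_2:\inr{\zeta,t'}\le\psi(t')\text{ for all }t'\in M\}.
$$
For each $t\in M$, every point of $\cZ$ is within $7r_1$ of some $z'\in Q$ with $\inr{z',t}=\psi(t)=\Psi_0(t)$. Every point of $Q$ is therefore within $14r_1$ of such a $z'$. Apply this to a point of $Q$ that norms $h$. For $\mu\ge0$,
$$
\Psi_0(\mu t+h)\ge\inr{z',\mu t+h}\ge\Psi_0(\mu t)+\Psi_0(h)-14r_1|h| .
$$
The norm $\Psi_1=\Psi_0+7r_1|\cdot|$ satisfies the same inequality with $28r_1$ in place of $14r_1$. Its dual ball $Q+7r_1B_2$ contains $\cZ$, so $Pr(\Psi_1^*(G)\le1)\ge3/4$. The mean and the median of a norm of $G$ are comparable, and hence $\ell_*(B_{\Psi_1})\le c$. The norm $c\Psi_1$ satisfies \eqref{eq:dec}.
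\end{proof}

\section{The examples revisited}
In each example we exhibit a control, cut the model into flat cones using Lemma \ref{lem:chart}, and count the cones.

\medskip\noindent{\bf Manifolds.}

\begin{proof}[Proof of Theorem \ref{thm:man}]
On $S=\{\mu t:\mu>0,\ t\in M\}$ take $g=2\kappa|\cdot|$, $w_{\mu t}=2\kappa t$ and $T_{\mu t}=T_t$. This is a control, because
$$
\dist(\mu't'-\mu t,T_t)\le\mu'\kappa|t'-t|^2=2\kappa\mu'(1-\inr{t,t'})=g(\mu't')-g(\mu t)-\inr{w_{\mu t},\mu't'-\mu t}.
$$
By Lemma \ref{lem:chart}, with $A$ the identity and $\theta=1$, the cone over $\{t\in M:|t-t_0|\le1/(16\kappa\sqrt d)\}$ is $k$-flat for every $t_0\in M$. Apply Theorem \ref{thm:main} to a minimal cover of $M$ by such sets, with equal weights. The bound extends to $\R M$ because $\Psi$ is even.
\end{proof}

\noindent{\bf Tucker rank and sparsity.}

Consider the non-zero tensors in $(\R^s)^{\otimes p}$ of Tucker rank at most $r$. Let $t_{(j)}$ be the $j$-th unfolding of $t$, with column space $U_j$ and row space $V_j$. Let $O_j=O_j(t)$ be the partial isometry in its polar decomposition, viewed also as a tensor. Let $Q_j$ be the orthogonal projection $h_{(j)}\mapsto P_{U_j^\perp}h_{(j)}P_{V_j^\perp}$, and write $\|\cdot\|_{\rm tr}$ for the trace norm.

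\begin{Lemma}\label{lem:tucker}
The choice
$$
g(t)=\sum_{j=1}^p\|t_{(j)}\|_{\rm tr},\qquad w_t=\sum_{j=1}^pO_j,\qquad T_t=\bigcap_{j=1}^p\ker Q_j
$$
is a control, and $\dim T_t\le r^p+prs$. Both $|w_t-w_{t'}|$ and $\|P_t-P_{t'}\|$ are at most $4\sum_j|O_j(t)-O_j(t')|$.
\end{Lemma}
\begin{proof}
Let $R_j$ project the $j$-th factor onto $U_j$. Let $N_j$ project the remaining factors onto $V_j$, and put $M_j=(I-R_j)N_j$, so that $Q_j=I-R_j-M_j$. Since $V_j\subset\bigotimes_{i\ne j}U_i$, for $i\ne j$ one has
$$
R_iM_j=M_jR_i=M_j,\qquad R_jM_j=M_jR_j=0,\qquad M_iM_j=M_iR_jM_j=0 .
$$
So all these projections commute, and
$$
P_t=\prod_j(I-Q_j)=\prod_jR_j+\sum_jM_j .
$$
This gives the bound on the dimension, and shows that $\dist(h,T_t)\le\sum_j|Q_jh|$.

The description of the subdifferential of the trace norm \cite{Wat} gives $\|t'_{(j)}\|_{\rm tr}\ge\inr{O_j,t'}+|Q_jt'|$. Also $\|t_{(j)}\|_{\rm tr}=\inr{O_j,t}$ and $Q_jt=0$. Summing over $j$ proves \eqref{eq:control}. Finally, $P_{U_j}=O_jO_j^\top$ and $P_{V_j}=O_j^\top O_j$, so $Q_j$ is a $4$-Lipschitz function of $O_j$. The product formula for $P_t$ gives the last claim.
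\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ten}, part 1]
Here $d=n^p$. Fix $r\le s$ and a block $I_1\times\dots\times I_p$ with $|I_j|=s$. Let $A$ be the inclusion of this block, so that $\theta=1$ and $\eta=1/(8\sqrt d)$.

Each $O_j$ is obtained from $t$ by applying a matrix to the $j$-th factor. It therefore has Tucker rank at most $r$, and its norm is at most $\sqrt r$. Any such tensor is the image of a core in $\R^{r^p}$ of norm at most $\sqrt r$ under $p$ contractions of size $s\times r$. Volumetric nets for the core and the contractions show that these tensors can be covered by
\begin{equation}\label{eq:net}
(cp\sqrt r/\eps)^{r^p+prs}
\end{equation}
balls of radius $\eps\le1$.

Choose a maximal family of tensors $t_0$ that is $\eta/(4p)$-separated for the pseudometric $\max_j|O_j(t)-O_j(t')|$. By \eqref{eq:net}, the logarithm of its cardinality is $\lesssim_p(r^p+rs)\log n$. By Lemma \ref{lem:tucker}, the associated sets $S_0$ of Lemma \ref{lem:chart} cover the model in this block. Their images are $(r^p+prs)$-flat, and they are cones because $O_j(\mu t)=O_j(t)$ for $\mu>0$.

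There are at most $n^{ps}$ blocks and $n^2$ pairs $(r,s)$. We may therefore choose $x_m\lesssim_p(r^p+rs)\log n$ for these cones, with $\sum e^{-x_m}\le1/2$. Theorem \ref{thm:main} will be applied to them together with the cones constructed next.
\end{proof}

\noindent{\bf CP rank.}

\begin{proof}[Proof of Theorem \ref{thm:ten}, part 2]
For tensors of rank one, Lemma \ref{lem:tucker} gives the control $g=p|\cdot|$ and $w_t=pt/|t|$, and $T_t$ is the tangent space of the rank-one cone. On the set of $r$-tuples $(t_1,\dots,t_r)$ of non-zero rank-one tensors, we obtain the control
$$
g=p\sum_i|t_i|,\qquad w=(pt_i/|t_i|)_{i\le r},\qquad T=\bigoplus_iT_{t_i}.
$$
Let $A(h_1,\dots,h_r)=r^{-1/2}\sum_ih_i$, so that $\|A\|\le1$. At a tuple whose condition number is at most $2^l$, Lemma \ref{lem:chart} applies with $\theta=2^{-l}/\sqrt r$. The condition number is at least one, and it can be finite only if $r\le n^p$.

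For each $r\ge1$ and $l\ge0$, choose among these tuples a maximal family that is $\eta/(4p\sqrt r)$-separated for $\max_i\big|t_i/|t_i|-t_i'/|t_i'|\big|$. Apply \eqref{eq:net}, with rank one and $s=n$, to each of the $r$ terms. The logarithm of the cardinality of the family is $\lesssim_prn\log(2^ln)$. The corresponding sets $AS_0$ are cones, they are $r(1+pn)$-flat, and they cover all tensors that have such a decomposition.

Give the cones with parameters $(r,l)$ a total weight $2^{-r-l-2}$, shared equally. Then $\sum e^{-x_m}\le1/2$ and $x_m\lesssim_prn\log(2^ln)$. Theorem \ref{thm:main}, applied to the two families at once, proves both parts.
\end{proof}

\section{Concluding Remarks}
The norms constructed here come from a fixed-point argument on very large sets, and we give no efficient way of evaluating them. The results separate two possible obstacles to convex regularization. For the tensor models of Theorem \ref{thm:ten}, any polynomial gap that remains is a matter of computation. For the curve of Theorem \ref{thm:low}, the obstacle is convexity itself.

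Several questions are left open. We have not shown that the logarithmic factors are needed. Theorem \ref{thm:ten} guarantees the recovery of each given tensor with high probability. It does not assert the uniform property \eqref{eq:dec}, and Theorem \ref{thm:unif} shows that the two can be far apart.

The main open question is whether the condition number can be removed from the bound for CP rank and, more generally, for every semi-algebraic cone of dimension $k$. By Theorem \ref{thm:main}, it would suffice to cover such a cone by $O(k)$-flat cones whose number is at most $d^{O(k)}$ times a power of the degree. Lemma \ref{lem:tucker} does this for Tucker rank, but we do not know how to do it in general.

\end{document}
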